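# A short proof of the regularity lemma for Gaussian polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones's regularity lemma says that a polynomial of bounded degree in any number of independent Gaussians is close in $L^2$ to a polynomial in boundedly many polynomials whose joint law is nearly standard Gaussian. We give a short self-contained proof of its multivariate, graded form. The product rule and the chain rule for the Ornstein–Uhlenbeck operator replace the tensors, Wick products, diagram expansions, hypercontractivity and fourth moment theorem of earlier proofs. The compactification and ultrapower versions follow from the same lemmas.

## 1. Introduction

Let $X$ be a set of independent standard Gaussian variables. Write $\langle u,v\rangle=\mathbb E\,uv$ and $\|u\|^2=\mathbb E\,u^2$. Let $\psi_\alpha$ be the orthonormal Hermite polynomials. Let $H_t=H_t(X)$ be the closed span of the $\psi_\alpha(X)$ with $|\alpha|=t$, and let $\Pi_t$ be the orthogonal projection onto $H_t$.

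Suppose that variables $z_a$ carry integer *grades* $g_a\ge1$, and put $\operatorname{gr}\alpha=\sum_a g_a\alpha_a$. For a polynomial $F=\sum c_\alpha\psi_\alpha(z)$, let
$$F^{[t]}=\sum_{\operatorname{gr}\alpha=t}c_\alpha\psi_\alpha(z).$$
We say that $F$ has *pure grade* $t$ if $F=F^{[t]}$.

**Theorem 1 (Jones [J]).** *For all $k,D\in\mathbb N$ and $\varepsilon>0$ there is $M=M(k,D,\varepsilon)$ with the following property. Let $p_i\in H_{d_i}(X)$, with $d_i\le D$ and $\|p_i\|\le1$, for $1\le i\le k$. Then there are $m\le M$, elements $Z_a\in H_{g_a}(X)$ with $1\le g_a\le D$ for $1\le a\le m$, and polynomials $q_i(z_1,\dots,z_m)$ of pure grade $d_i$, such that*
$$\sum_{i=1}^k\|p_i-q_i(Z_1,\dots,Z_m)\|^2\le\varepsilon,\qquad W_2\big((Z_1,\dots,Z_m),\mathcal N(0,I_m)\big)\le\varepsilon .$$

The introduction of [J] states the theorem for a single $p$ of degree at most $d$ with $\|p\|\le1$, and asks for $\deg q\le d$. To obtain that form, apply Theorem 1 to $\Pi_0p,\dots,\Pi_dp$ with accuracy $\varepsilon/(d+1)$, and add the $q_i$.

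### Previous work

Kane [K] decomposed multilinear Gaussian polynomials by repeatedly splitting off products of polynomials of lower degree. De and Servedio [DS] gave an effective decomposition of multilinear polynomials into boundedly many "eigenregular" ones. They proved a central limit theorem for these using tensor identities from Malliavin calculus and Stein's method. Their results already contain much of the substance of Theorem 1. Herry, Malicet and Poly [HMP] proved that Gaussian polynomials of bounded degree are closed under convergence in law.

Assaad [A] and Jones [J] identified the limits of elements of $H_d$ as graded Hermite expansions. Theirs are the simplest routes to Theorem 1 that I know. Both construct a limiting Hilbert space and call an element *primitive* if it is orthogonal to the Wick products of elements of lower degree. Both then take three steps:

1. They translate primitivity into a condition on coefficient tensors.
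2. They deduce joint normality from the fourth moment theorem [NP, PT], which Jones reproves with a diagram expansion.
3. They identify Wick products with Hermite polynomials by a further diagram computation.

### What is new

The contribution here is a simpler proof. I keep the plan of splitting off products, but none of these three steps is needed.

The main new ingredient is the recursion (2) below, which lowers the degrees of $u$ and $v$ in a triple product $\mathbb E\,uvw$. It shows directly that polynomials uncorrelated with products have gradients with nearly constant inner products. One use of the chain rule then gives normality and the grading together.

| Task | In [J] | Here |
|---|---|---|
| Bound products in $L^2$ | hypercontractivity | recursion (2) |
| Primitive elements are jointly Gaussian | tensor flattenings, diagram formula, tensor network bounds | recursion (2), Lemma 3 |
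| Their Hermite polynomials have the right degree | Wick products, a second diagram expansion | Lemma 3 |
| Every graded polynomial is a limit | a third count of matchings | Lemma 3 |
| Split off the products | Hilbert ultraproduct | nearest points (Lemma 4) |

The whole proof of Theorem 1 is in Sections 2–4. Like Jones's proof, it gives no explicit value of $M$.

Some ingredients have precedents. Estimates like Lemma 2 are known through tensor contractions [DS]. The gradient criterion for normality goes back to Nualart and Ortiz-Latorre [NO], and [HMP] uses gradients to study general limits. Working with the generator instead of the product formula follows Ledoux [L] and Azmoodeh, Campese and Poly [ACP]. Their arguments start from a small fourth cumulant, whereas the decomposition supplies only small correlation with products. Lemma 4 is the usual Hilbert space regularity argument (compare [LS]), with a slowly growing cutoff as in [HMP].

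Apart from basic properties of Hermite polynomials, the proof of Theorem 1 uses two textbook facts.

* If all moments of random vectors in $\mathbb R^m$ converge to those of $\mathcal N(0,I_m)$, then the vectors converge to it in law [B, Theorems 29.4, 30.1, 30.2].
* Convergence in $W_2$ is equivalent to convergence in law together with convergence of second moments [V, Theorem 6.9].

## 2. The product rule

In this section $X$ is finite and all functions are polynomials in $X$. No constant depends on the number of variables. Put
$$N=x\cdot\nabla-\Delta,\qquad \Gamma(u,v)=\nabla u\cdot\nabla v .$$
Recall that $N$ acts on $H_t$ as multiplication by $t$, and that $\partial_i$ maps $H_t$ into $H_{t-1}$. Projecting the product rule $N(uv)=uNv+vNu-2\Gamma(u,v)$ onto $H_t$ gives
$$2\,\Pi_t\Gamma(u,v)=(r+s-t)\,\Pi_t(uv)\qquad(u\in H_r,\ v\in H_s).\tag{1}$$
Taking $u=v$ and $t=0$ gives $\sum_i\|\partial_iu\|^2=r\|u\|^2$.

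For $w\in H_t$, let $b_w(r,s)$ be the maximum of $|\mathbb E\,uvw|$ over $u\in H_r$ and $v\in H_s$ of norm at most $1$. Suppose that $r,s\ge1$ and $r+s>t$. By (1),
$$(r+s-t)\,|\mathbb E\,uvw|=2\Big|\sum_i\mathbb E\,(\partial_iu)(\partial_iv)\,w\Big|\le2\,b_w(r-1,s-1)\sum_i\|\partial_iu\|\,\|\partial_iv\| .$$
Cauchy–Schwarz now gives
$$b_w(r,s)\le2\sqrt{rs}\;b_w(r-1,s-1)\qquad(r,s\ge1,\ r+s>t).\tag{2}$$

**Lemma 1.** *If $u$ and $v$ have degree at most $d$, then $\|uv\|\le C_d\|u\|\|v\|$.*

*Proof.* Splitting $u$, $v$ and $uv$ into components, it suffices to bound $|\mathbb E\,uvw|$ for unit vectors $u\in H_r$, $v\in H_s$, $w\in H_t$, in terms of $r,s,t$ alone. By symmetry, assume that $t$ is the smallest of the three. If $t=0$, use Cauchy–Schwarz. Otherwise use (2) and induction on $r+s+t$. ∎

For $d\ge1$, define a set of products and the correlation with that set:
$$S_d=\{uv:\ \|u\|,\|v\|\le1,\ \ \deg u,\deg v<d,\ \ \deg u+\deg v\le d\},$$
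$$\kappa_d(w)=\max_{f\in S_d}|\langle w,f\rangle| .$$
The set $S_d$ is compact and is closed under multiplication by scalars in $[-1,1]$. Taking $v=1$ shows that it contains every polynomial of degree less than $d$ and norm at most $1$. By Lemma 1, its elements have norm at most $C_d$.

**Lemma 2.** *If $w\in H_t$ and $u\in H_r$ with $1\le r\le t$, then*
$$\big\|\Gamma(w,u)-t\langle w,u\rangle\big\|\le C'_t\,\kappa_t(w)\,\|u\| .$$

*Proof.* We first show, by induction on $i+j$, that
$$b_w(i,j)\le C_{i,j}\,\kappa_t(w)\qquad\text{whenever } i,j\ge0\text{ and }|i-j|<t.\tag{3}$$
If $i+j\le t$, then $2\max(i,j)=i+j+|i-j|<2t$. The products in the definition of $b_w(i,j)$ then lie in $S_t$, and (3) holds. If $i+j>t$, then $2\min(i,j)=i+j-|i-j|>0$. So (2) applies, and it leaves $i-j$ unchanged.

By (1), the mean of $\Gamma(w,u)$ is $t\langle w,u\rangle$; both vanish if $r\ne t$. Its other components are $\frac12(t+r-s)\Pi_s(wu)$ for $1\le s\le t+r-2$. For these $s$ we have $|r-s|<t$. Since $\|\Pi_s(wu)\|\le b_w(r,s)\|u\|$, the lemma follows from (3). ∎

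## 3. The chain rule

Now suppose that each index $n$ has its own finite set of independent standard Gaussian variables. A *sequence* will mean $u=(u_n)$, where $u_n$ is a polynomial in the $n$th set of variables and both $\deg u_n$ and $\|u_n\|$ are bounded. Its degree is $\max_n\deg u_n$. All operations on sequences are termwise. Put
$$\|u\|_*=\limsup_n\|u_n\|,$$
and write $u\approx v$ if $\|u-v\|_*=0$. By Lemma 1, sequences form an algebra, and $\approx$ respects sums and products.

**Lemma 3.** *Let $Z_a$ be sequences with terms in $H_{g_a}$, $g_a\ge1$, such that*
$$\Gamma(Z_a,Z_b)\approx g_a\delta_{ab}\quad\text{for all }a,b.\tag{4}$$
*Then for every polynomial $F$ and every $t$,*
$$\Pi_t\big(F(Z)\big)\approx F^{[t]}(Z).\tag{5}$$
*Moreover, let $G_a$ be independent standard Gaussians. Then $F(Z_n)\to F(G)$ in $W_2$ for every finite tuple $F$ of polynomials.*

*Proof.* By the chain rule and (4),
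$$
\begin{aligned}
N\big(\psi_\alpha(Z)\big)&=\sum_a g_aZ_a\,\partial_a\psi_\alpha(Z)-\sum_{a,b}\Gamma(Z_a,Z_b)\,\partial_a\partial_b\psi_\alpha(Z)\\
&\approx\sum_a g_a\big(z_a\partial_a\psi_\alpha-\partial_a^2\psi_\alpha\big)(Z)\\
&=(\operatorname{gr}\alpha)\,\psi_\alpha(Z).
\end{aligned}
$$
The eigenvalues of $N$ are integers, so $\|f-\Pi_df\|\le\|(N-d)f\|$ for every polynomial $f$. Hence $\psi_\alpha(Z)\approx\Pi_{\operatorname{gr}\alpha}(\psi_\alpha(Z))$, and (5) follows by linearity.

For $t=0$, (5) says that $\mathbb E\,F(Z_n)\to F^{[0]}=\mathbb E\,F(G)$. Thus all moments converge, and every finite subfamily of $Z_n$ converges in law to the corresponding subfamily of $G$. For a tuple $F$, it follows that $F(Z_n)\to F(G)$ in law and with second moments, hence in $W_2$. ∎

## 4. Proof of Theorem 1

Call a sequence $e$ *primitive of degree $d\ge1$* if $e_n\in H_d$ and $\kappa_d(e_n)\to0$. For each $d$, these sequences form a vector space. Let $S_d^{\,j}$ be the set of sums of $j$ elements of $S_d$. These sets are compact, contain $0$, and increase with $j$.

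**Lemma 4.** *Let $p$ be a sequence of degree at most $d$, where $d\ge1$. Let $s^j_n$ be a point of $S_d^{\,j}$ nearest to $p_n$. Suppose that, for each $j$, the number $\rho_j(n)=\|p_n-s_n^j\|^2$ converges as $n\to\infty$. Then there is a primitive sequence $e$ of degree $d$ such that*
$$\|p-e-s^j\|_*\to0\qquad(j\to\infty).$$

*Proof.* The limits $\rho_j$ decrease to some $\rho\ge0$. Let $\ell=\ell(n)$ be the largest positive integer $\ell\le n$ such that $|\rho_j(n)-\rho_j|\le1/\ell$ for all $j\le3\ell$, or $1$ if there is none. Then $\ell\to\infty$, and both $\rho_\ell(n)$ and $\rho_{3\ell}(n)$ tend to $\rho$. Put $e_n=p_n-s_n^\ell$, so that $\|e_n\|\le\|p_n\|$.

Let $w_n\in S_d^{\,2\ell}$ have bounded norms. For $|\tau|\le1$ we have $s_n^\ell+\tau w_n\in S_d^{\,3\ell}$, so
$$\rho_{3\ell}(n)\le\|e_n-\tau w_n\|^2=\rho_\ell(n)-2\tau\langle e_n,w_n\rangle+\tau^2\|w_n\|^2 .$$
Letting $n\to\infty$, and then $\tau\to0$ from either side, gives $\langle e_n,w_n\rangle\to0$. We use this twice.

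First, fix $j$ and take $w_n=s_n^\ell-s_n^j=p_n-e_n-s_n^j$, for $n$ large enough that $\ell\ge j$. Its norm is at most $2\|p_n\|$. Since $\|e_n+w_n\|^2=\rho_j(n)$, we get
$$\|p-e-s^j\|_*^2=\rho_j-\rho ,$$
which tends to $0$ as $j\to\infty$.

Second, take $w_n\in S_d$ attaining $\kappa_d(e_n)$. This gives $\kappa_d(e_n)\to0$. Since $S_d$ contains the unit ball in degrees less than $d$, it follows that $e\approx\Pi_de$. Since $S_d$ is uniformly bounded, $\Pi_de$ is primitive. Replace $e$ by $\Pi_de$. ∎

**Proposition 5.** *Let $\mathcal P$ be a countable set of sequences. After passing to a subsequence of the indices $n$, there is an at most countable family $Z$ as in Lemma 3 with the following property. For every $p\in\mathcal P$ and every $t$, the sequence $\Pi_tp$ is a $\|\cdot\|_*$-limit of sequences $F(Z)$ with $F$ of pure grade $t$.*

*Proof.* **Choice of $Z$.** For each $p\in\mathcal P$ of degree $d\ge1$ and each $j$, choose nearest points $s_n^j$ as in Lemma 4. The sequence $s^j$ is a sum of $j$ products of sequences of degree less than $d$. Add these factors to $\mathcal P$, and repeat for the new members. The resulting set $\mathcal P$ is still countable.

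Pass to a diagonal subsequence along which all the numbers $\rho_j(n)$ converge, as do all members of $\mathcal P$ of degree $0$. Lemma 4 attaches a primitive sequence $e$ to each other member. Pass to a further subsequence along which all inner products between these $e$'s converge.

In each degree, apply Gram–Schmidt to the $e$'s using the limiting inner product, discarding vectors of limiting norm $0$. This gives primitive sequences $Z_a$, of degrees $g_a$, with $\langle Z_{a,n},Z_{b,n}\rangle\to\delta_{ab}$. Up to $\approx$, each $e$ is a finite linear combination of the $Z_a$. By Lemma 2, the $Z_a$ satisfy (4).

**Approximation.** Let $\mathcal A$ be the closed linear space of sequences that are $\|\cdot\|_*$-limits of polynomials in $Z$. By (5), for any sequence $u$,
$$\|\Pi_tu-F^{[t]}(Z)\|_*\le\|u-F(Z)\|_* .\tag{6}$$
So it suffices to prove that $\mathcal P\subseteq\mathcal A$.

By (6), an element of $\mathcal A$ of degree at most $d$ is a limit of sequences $\sum_{t\le d}F^{[t]}(Z)$, and these also have degree at most $d$. Lemma 1 therefore shows that $\mathcal A$ is closed under products.

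Now induct on the degree that $p\in\mathcal P$ had before we passed to subsequences. In degree $0$, $p$ converges to a constant, so $p\in\mathcal A$. In positive degree, the factors in $s^j$ lie in $\mathcal A$ by induction, so $s^j\in\mathcal A$. Also $e\in\mathcal A$. By Lemma 4, $p=\lim_j(e+s^j)$ lies in $\mathcal A$. ∎

*Proof of Theorem 1.* Suppose the theorem fails for some $k,D,\varepsilon$. Then for each $n$ there is a tuple $(p_{1,n},\dots,p_{k,n})$ for which the conclusion fails for every $m\le n$. Passing to a subsequence, we may assume that the degrees $d_i$ do not depend on $n$. Truncate the Hermite expansion of $p_{i,n}$ to a finite sum $p'_{i,n}$ with $\|p_{i,n}-p'_{i,n}\|\le1/n$.

Apply Proposition 5 to $p'_1,\dots,p'_k$. It gives polynomials $q_i$ of pure grade $d_i$ with $\|p'_i-q_i(Z)\|_*^2<\varepsilon/k$. Together they involve finitely many variables, say $Z_1,\dots,Z_m$, all of grade at most $D$. By Lemma 3, $(Z_{1,n},\dots,Z_{m,n})\to\mathcal N(0,I_m)$ in $W_2$. So both conclusions hold, with this fixed $m$, for all large $n$ in the subsequence. This is a contradiction. ∎

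## 5. The other two versions

Jones also states the regularity lemma as a compactness theorem and as a description of an ultrapower. Both follow from the lemmas above.

### Compactification

Let $G=(G_a)_{a\in\mathbb N}$ be independent standard Gaussians, with infinitely many of each grade. Let $H_d^{\rm gr}$ be the $L^2$-closure of the set of $F(G)$ with $F$ of pure grade $d$. A countable family is said to converge in $W_2$ if every finite subfamily does. This implies joint convergence in law.

**Theorem 2 ([J]; see also [A]).** *Fix degrees $d_1,d_2,\dots$.*

*(a) Every family $P_k\in H^{\rm gr}_{d_k}$ is a $W_2$-limit of families $p_{k,n}\in H_{d_k}(X_1,\dots,X_n)$.*

*(b) Let $P_{k,n}\in H^{\rm gr}_{d_k}$, and suppose that $(P_{k,n})_n$ is bounded in $L^2$, or merely tight, for each $k$. Then along a subsequence $(P_{k,n})_k$ converges in $W_2$ to a family $P_k\in H^{\rm gr}_{d_k}$.*

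In particular, the laws of elements of $H_d^{\rm gr}$ form the weak closure of the laws of elements of $H_d$. Also, the laws of tuples $(P_1,\dots,P_k)$ with $P_i\in H_{d_i}^{\rm gr}$ and $\|P_i\|\le1$ form a compact set.

*Proof.* (a) For $a\le n$ put
$$Z_{a,n}=n^{-1/2}\sum_{j\le n}\psi_{g_a}(X_{a,j}),$$
where the $X_{a,j}$ are independent standard Gaussians, and put $Z_{a,n}=0$ for $a>n$. Then $\Gamma(Z_a,Z_b)=0$ for $a\ne b$. For $n\ge a$, $\Gamma(Z_{a,n},Z_{a,n})$ is an average of $n$ i.i.d. square-integrable variables of mean $g_a$. So (4) holds.

By Lemma 3, if $F_i$ has pure grade $d_i$, then $(\Pi_{d_i}F_i(Z_n))_{i\le k}\to(F_i(G))_{i\le k}$ in $W_2$. By density, every finite graded tuple is a $W_2$-limit of tuples of ordinary polynomials $p_i\in H_{d_i}$.

For each $\nu$, choose such a tuple within $1/\nu$ of $(P_1,\dots,P_\nu)$. It uses at most $n_\nu$ variables, where we may take $n_1<n_2<\cdots$. Use this tuple for $n_\nu\le n<n_{\nu+1}$, and set all remaining $p_{k,n}$ to $0$.

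(b) Lemma 1 and Fatou's lemma give $\mathbb E\,P^4\le C_d^2\|P\|^4$ for $P\in H_d^{\rm gr}$. By the Paley–Zygmund inequality, $\Pr(P^2\ge\|P\|^2/2)\ge1/(4C_d^2)$. So tightness implies boundedness in $L^2$.

By (a), we may replace $(P_{1,n},\dots,P_{n,n})$ by a tuple of ordinary polynomials $p_{k,n}\in H_{d_k}$ at $W_2$-distance at most $1/n$. Put $p_{k,n}=0$ for $k>n$. Along a subsequence, Proposition 5 gives a family $Z$ and polynomials $F_{k,j}$ of pure grade $d_k$ with $\|p_k-F_{k,j}(Z)\|_*\to0$ as $j\to\infty$.

Match the $Z_a$ with distinct variables of $G$ of the same grades. By Lemma 3, $\|F(Z)\|_*=\|F(G)\|$ for every polynomial $F$. Hence $F_{k,j}(G)$ is Cauchy in $j$, with a limit $P_k\in H_{d_k}^{\rm gr}$. By Lemma 3 and the triangle inequality,
$$\limsup_nW_2\big((p_{k,n})_{k\le K},(P_k)_{k\le K}\big)\le\sum_{k\le K}\Big(\|p_k-F_{k,j}(Z)\|_*+\|F_{k,j}(G)-P_k\|\Big).\tag{7}$$
The right side tends to $0$ as $j\to\infty$. ∎

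### Ultrapower

Fix a non-principal ultrafilter $\mathcal U$. Let $\mathscr H_d$ be the Hilbert ultraproduct of the spaces $H_d(X_1,\dots,X_n)$. For $d\ge1$, let $\mathscr P_d\subseteq\mathscr H_d$ be the orthogonal complement of all $\Pi_d(uv)$ with $u\in\mathscr H_r$, $v\in\mathscr H_{d-r}$ and $0<r<d$. Choose any orthonormal basis of each $\mathscr P_d$, and give its elements grade $d$. Let the sequences $Z_a$ represent all these basis elements, and let $G_a$ be corresponding independent standard Gaussians.

**Theorem 3 ([J]).** *The classes of the $\psi_\alpha(Z)$ with $\operatorname{gr}\alpha=d$ form an orthonormal basis of $\mathscr H_d$. If $p_k\in\mathscr H_{d_k}$ has expansion $\sum c_{k,\alpha}\psi_\alpha(Z)$, then $(p_{k,n})_k$ converges in law along $\mathcal U$ to $(\sum c_{k,\alpha}\psi_\alpha(G))_k$.*

*Proof.* Take all limits in $n$ in Sections 3 and 4 along $\mathcal U$. Bounded real sequences now always converge, so no subsequences are needed. The passage from moments to $W_2$ in Lemma 3 remains valid, because every set in $\mathcal U$ contains an ordinary subsequence along which the countably many relevant moments converge to their $\mathcal U$-limits.

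Let $e\in H_d$ and $uv\in S_d$. Then $\langle e,uv\rangle=0$ unless $\deg u=r$ and $\deg v=d-r$ for some $0<r<d$. In that case it equals $\langle e,(\Pi_ru)(\Pi_{d-r}v)\rangle$. For products attaining $\kappa_d(e_n)$, the degrees of the factors are constant on a set in $\mathcal U$. So $\mathscr P_d$ consists exactly of the classes of primitive sequences of degree $d$.

By Lemmas 2 and 3, the classes of the $\psi_\alpha(Z)$ are orthonormal and lie in $\mathscr H_{\operatorname{gr}\alpha}$. Every primitive sequence lies in the closed span of the $Z_a$. The approximation step of Proposition 5 therefore applies to all sequences, and shows that these classes span a dense subspace of each $\mathscr H_d$. The last assertion is (7), with partial sums of the expansions as the $F_{k,j}$. ∎
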